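# From linking numbers to symbolic encodings: a rigidity theorem without uniform hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plumecoq and Lefranc gave numerical evidence that the topological invariants of unstable periodic orbits fix the symbolic encoding of a chaotic attractor up to a shift. We prove a rigidity theorem of this kind for smooth periodically forced planar systems, assuming neither uniform hyperbolicity nor the existence of a template. The only nondegeneracy condition is that one saddle with negative multipliers has only transverse homoclinic orbits. The periods and pairwise linking numbers of the saddles in its class, given as an unlabelled table, then determine its homoclinic tangle up to a shift and time reversal. They also determine a conjugacy on a set carrying every ergodic measure of positive entropy, and this conjugacy transports generating partitions. When the tangle is connected, they determine the knot and link types of the orbits, boundary orbits excepted. Finally, two template encodings that use the same words and agree on one family of orbits are shown to differ by a shift.

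*Keywords:* Generating partitions. Symbolic dynamics. Template analysis. Linking numbers. Homoclinic tangles.

## 1. Introduction

Following [3], Plumecoq and Lefranc [1] constructed symbolic encodings of chaotic attractors from the invariants of their periodic orbits, chiefly linking numbers. Each orbit receives the name of an orbit with the same invariants on a template [4,5]. In [2], they tested this construction numerically on laser and Duffing attractors. The partitions they obtained were images of one another, followed lines of homoclinic tangencies as in the method of [6], and were generating to high accuracy.

These observations suggest that the integers used in template analysis contain the whole dynamics. This does not follow from the Birman–Williams theorem [4], which assumes hyperbolicity and goes from the dynamics to the knots. The evidence for orbit-based encodings of non-hyperbolic attractors has remained mainly numerical [7,8].

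The closest rigorous results that we know of use richer data or special systems. Boroński and Štimac [9] classify Wang–Young Hénon attractors by their kneading sequences. Collins [10] relates finite pieces of a tangle to the braid types of homoclinic orbits. Simon [11] proves that an orbit of the modular flow is identified by its linking numbers with the orbits of that flow, whose names are taken as known. Periodic orbits also give rigidity theorems for $\mathbb R$-covered Anosov flows, through free homotopy classes [12], and for interval maps [13].

Our aim is to show that periods and linking numbers suffice. We start from a bijection between the saddles of two homoclinic classes that preserves these integers. It need not be continuous, and no correspondence between the individual points of the orbits is given. We prove that it comes from a conjugacy.

The basic tool, derived in Sec. 3, is an exact formula for the linking numbers of periodic orbits close to a homoclinic orbit. In Sec. 4, we use it to recognize these orbits in the table and to recover the order of all homoclinic points along the invariant manifolds (Theorem 1). The two approaches compared in [2] are therefore not independent, since linking numbers determine the combinatorics of the tangle.

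In Sec. 5, we extend this correspondence to a conjugacy that transports generating partitions and metric entropies (Theorem 2). Sec. 6 shows that the finer knot invariants are then determined too (Theorem 3). In Sec. 7, we prove under explicit hypotheses the shift relation between encodings that was observed in [2] (Theorem 4).

## 2. Notations

The return map $f=f_1$ is the time-one map of a $C^\infty$ isotopy $f_t$ of the plane, starting at the identity and supported in a disc. A periodically forced system with a bounded trapping region is put in this form by cutting off its vector field far away.

For $x\ne y$, let $\theta(x,y)$ be the number of turns made by $f_t(x)-f_t(y)$ for $0\le t\le1$. Distinct periodic orbits $A,B$, of periods $|A|,|B|$, have linking number
$$\operatorname{lk}(A,B)=\sum_{x\in A,\;y\in B}\theta(x,y).$$
Functions of periodic orbits are extended linearly to formal combinations of orbits.

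Let $P$ be a saddle orbit of period $p$. Its *tangle* is $W^u(P)\cup W^s(P)$, and $H=(W^u(P)\cap W^s(P))\setminus P$ is its set of homoclinic points. We write $\mathcal O$ for the set of saddle orbits homoclinically related to $P$, including $P$. The closure $\Lambda$ of their union is the homoclinic class, which is our model of the attractor. Every ergodic measure of positive entropy is carried by such a class [14, Theorem 1].

A *flip* saddle is one with negative multipliers, that is, with odd torsion. We call $P$ a *reference saddle* if it is a flip saddle, $H\neq\emptyset$, and all points of $H$ are transverse. Then $\Lambda=\overline H$. Tangencies involving other stable or unstable leaves are allowed, so $\Lambda$ need not be hyperbolic.

Every nontrivial class of a Kupka–Smale map contains a reference saddle. Indeed, for a saddle with positive multipliers, an unstable branch alternately enters and leaves a simple homoclinic loop. Both crossing signs thus occur, and the periodic orbits near one of the two kinds of homoclinic orbit are flip saddles.

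We use two standard facts [15].

* **(F1)** By the inclination lemma, if $Q,\tilde Q\in\mathcal O$, every compact arc of $W^u(Q)$ is a $C^1$ limit of arcs of $W^u(\tilde Q)$. These can be chosen disjoint from finitely many given compact unstable arcs, and on either side if $Q$ is a flip saddle. The same holds for stable arcs.
* **(F2)** The union of $P$ and finitely many transverse homoclinic orbits is a hyperbolic set. A cyclic succession of these orbits, separated by prescribed long stays near $P$, is shadowed by a unique periodic orbit, which belongs to $\mathcal O$.

For $z\in H$, let $U[z]$ and $S[z]$ be the unstable and stable arcs going from $P$ to $z$. For another homoclinic point $w$, we write $w<_u z$ if $w\in U[z]$, and $w<_s z$ if $w\in S[z]$. When $P$ is a flip saddle, $f$ permutes its $2p$ unstable branches cyclically, and likewise its stable branches. A *polygon* is a closed curve made of alternately unstable and stable arcs, with vertices in $H\cup P$.

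Primes refer to a second system $g$. Given reference saddles $P$ and $P'$, an *equivalence of tables* is a bijection $\varphi:\mathcal O\to\mathcal O'$ such that
$$\varphi P=P',\qquad|\varphi A|=|A|,\qquad \operatorname{lk}(\varphi A,\varphi B)=\operatorname{lk}(A,B)\quad(A\neq B).\tag{1}$$
If $r$ is a reflection, the reversed system $g^*=rg^{-1}r$, with isotopy $rg_{1-t}g^{-1}r$, has the same table as $g$. The direction of time therefore cannot be recovered from the table.

## 3. Linking numbers near a homoclinic orbit

### 3.1 An exact formula

In this subsection only, $P$ may be any saddle. Fix a periodic orbit $Q\neq P$ and put $\Theta_Q(x)=\sum_{y\in Q}\theta(x,y)$. For an arc $\alpha$ avoiding $Q$, let $\omega_Q(\alpha)$ be the sum over $y\in Q$ of the number of turns made by $\alpha$ around $y$. If $\alpha$ goes from $x_0$ to $x_1$, then
$$\omega_Q(f\alpha)-\omega_Q(\alpha)=\Theta_Q(x_1)-\Theta_Q(x_0).\tag{2}$$
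This holds because $(s,t)\mapsto f_t(\alpha(s))-f_t(y)$ does not vanish on the unit square, and $fQ=Q$. We use (2) in the way that action differences are converted into areas in [16].

The function $\Theta_Q-\operatorname{lk}(P,Q)/p$ has zero sum over $P$. On $P$, it can thus be written as $b\circ f-b$. For a homoclinic point $z$, the path $c(z)=U[z]-S[z]$ starts at some $O^-\in P$ and ends at some $O^+\in P$. Define
$$\ell_z(Q)=\omega_Q(c(z))+b(O^-)-b(O^+).$$
By (2), this depends only on the orbit $\gamma$ of $z$, and we also write it $\ell_\gamma(Q)$. We set $\ell_z=0$ for $z\in P$.

A polygon $c$ with vertices $z_1,\dots,z_{2j}$, whose side $z_1z_2$ is unstable, equals $\sum_i(-1)^ic(z_i)$ as a chain. The terms in $b$ cancel, and so
$$\omega_Q(c)=\sum_i(-1)^i\ell_{z_i}(Q).\tag{3}$$

By Hartman's planar linearization theorem [17], a point $O\in P$ has an orientation-preserving $C^1$ chart in which $F=f^p$ reads
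$$F(u,s)=(\lambda_uu,\lambda_ss),\qquad|\lambda_u|>1>|\lambda_s|.$$
We scale the chart so that $V=\{|u|,|s|\le1\}$ is a small square well inside it. The sets $f^tV$, $0\le t<p$, are then disjoint, and their union $V_0$ is an isolating neighborhood of $P$.

Let $\gamma$ be a transverse homoclinic orbit. Choose two of its points inside $V$, namely $z^-$ on the $u$-axis and $z^+=f^dz^-$ on the $s$-axis, with $d>0$. We call $N=d+np$ *admissible* for $\gamma$. For large $n$, (F2) gives a unique orbit $A_N=A_N(\gamma)$ of period $N$ that follows $\gamma$ once. It has points $a^\pm$ tending to $z^\pm$, with $a^-=F^na^+$, and the intermediate $F$-iterates lie in $V$.

Write $a^+=(u^+,s^+)$. Let $\Pi_N$ be the coordinate rectangle with opposite corners $O$ and $a^+$, and let $\varepsilon_N=\operatorname{sign}(u^+s^+)$. If the two sides of $\Pi_N$ off the axes meet $Q$, we bend them slightly so that they avoid it.

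**Lemma 1.** *For large admissible $N$ and every periodic orbit $Q\ne P,A_N$,*
$$\operatorname{lk}(A_N,Q)=\frac Np\operatorname{lk}(P,Q)+\ell_\gamma(Q)-\varepsilon_N\,\#(Q\cap\Pi_N)+\omega_Q(e_N).\tag{4}$$
*Here $e_N$ is a closed curve that shrinks to $z^-$ as $N\to\infty$, uniformly in $Q$, and winds at most four times around any point.*

*Proof.* Let $\alpha$ and $\beta$ be the two paths from $O$ to $a^+$ along $\partial\Pi_N$, starting along the $u$-axis and the $s$-axis respectively. Then $\omega_Q(\alpha-\beta)=\varepsilon_N\#(Q\cap\Pi_N)$. Sum (2) over the arcs $f^t\alpha$, $0\le t<np$, and $f^t\beta$, $-d\le t<0$. This gives
$$\operatorname{lk}(A_N,Q)-\sum_{t=-d}^{np-1}\Theta_Q(f^tO)=\omega_Q(F^n\alpha-f^{-d}\beta)-\omega_Q(\alpha-\beta).$$
The sum on the left is $(N/p)\operatorname{lk}(P,Q)+b(O)-b(f^{-d}O)$.

The chain $F^n\alpha-f^{-d}\beta$ differs from $c(z^-)$ by a closed curve $e_N$ made of four short arcs near $z^-$. For large $N$, each of them is a graph over a line, and so turns at most once around any point. ∎

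### 3.2 Orbits that stay near the reference saddle

From now on, $P$ is a reference saddle. A sequence of periodic orbits $B_k$ with $|B_k|\to\infty$ is *concentrated* if $\#(B_k\setminus V_0)$ is bounded.

For such a sequence, pass to a subsequence along which the points outside $V_0$ converge, and the time between consecutive ones is either constant or tends to infinity. Each group of points separated by constant times then converges to a piece of a homoclinic orbit. We say that the subsequence *converges to* the resulting list $\gamma_1,\dots,\gamma_r$. Here $r\ge1$, and repetitions are allowed.

**Lemma 2.** *(a) If $B_k$ converges to $\gamma_1,\dots,\gamma_r$, then for every periodic orbit $Q\ne P$,*
$$\operatorname{lk}(B_k,Q)-\frac{|B_k|}p\operatorname{lk}(P,Q)\longrightarrow\sum_i\ell_{\gamma_i}(Q).\tag{5}$$
*(b) A sequence with $|B_k|\to\infty$ is concentrated if and only if the left side of (5) is bounded in $k$ for each $Q\in\mathcal O\setminus\{P\}$.*

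*Proof.* (a) Extend $b$ smoothly to the plane. The left side of (5) is the sum over $B_k$ of
$$\psi=\Theta_Q-\operatorname{lk}(P,Q)/p-b\circ f+b.$$
This function is smooth off $Q$ and vanishes on $P$. During a stay in $V_0$, the distance to $P$ decays exponentially from both ends. By dominated convergence, the sum tends to $\sum_i\sum_{x\in\gamma_i}\psi(x)$. Taking $B_k=A_N(\gamma)$ and comparing with (4) shows that $\sum_{x\in\gamma}\psi(x)=\ell_\gamma(Q)$, because the last two terms of (4) vanish for fixed $Q$ and large $N$.

(b) Necessity follows from (a). For sufficiency, we build a combination of orbits that measures the time spent near $P$. Fix $\gamma$ and put
$$D=\varepsilon_N\,(2A_{N+p}-A_N-A_{N+2p}).$$
Since $P$ is a flip saddle, $\varepsilon_{N+p}=-\varepsilon_N$. By (4), apart from the contributions of the three small curves, $\operatorname{lk}(D,Q)$ equals
$$\#(Q\cap\Pi_N)+2\,\#(Q\cap\Pi_{N+p})+\#(Q\cap\Pi_{N+2p}).$$

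Divide $Q\cap V$ into *passages*, meaning maximal strings of $F$-iterates in $V$. The $i$-th point of a passage of length $m$ has $|s|\asymp|\lambda_s|^i$ and $|u|\asymp|\lambda_u|^{i-m}$. Successive points lie in opposite quadrants. The rectangle $\Pi_N$ has height $\asymp1$ and width $\asymp|\lambda_u|^{-n}$. It therefore contains $\frac12(m-n)_++O(1)$ points of the passage if $\operatorname{sign}(us)=\varepsilon_N$ along it, and none otherwise.

A point enclosed by one of the small curves is close to $z^-$. It thus belongs to a long passage, and each passage has at most one such point. Hence
$$\operatorname{lk}(D,Q)=\sum_{\text{passages}}\big[(m-n)_++\eta\big],$$
where $|\eta|\le C$, and $\eta=0$ if $m<L(n)$. The constant $C$ is independent of $n$ and $Q$. The threshold $L(n)$ is independent of $Q$ and tends to infinity.

Fix $n$ so large that $n\ge C$ and $L(n)\geq C$. Each bracket is then at most $m$, so $\operatorname{lk}(D,Q)\le\#(Q\cap V)$. For $Q=A_M(\gamma)$ with $M\to\infty$, the sum is $M/p+O(1)$, and (a) gives $\operatorname{lk}(D,P)=1$. Since $\#(Q\setminus V_0)=|Q|-p\,\#(Q\cap V)$, we obtain
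$$\#(Q\setminus V_0)\le|Q|\operatorname{lk}(D,P)-p\operatorname{lk}(D,Q).\tag{6}$$
For $Q=B_k$, the right side is bounded by hypothesis. ∎

## 4. Reconstruction of the homoclinic tangle

### 4.1 Identification of the homoclinic orbits

By Lemma 2, concentrated sequences can be recognized in the table. To single out those that follow just one homoclinic orbit, we need an independence property.

**Lemma 3.** *The functions $\ell_\gamma$ on $\mathcal O\setminus\{P\}$ are linearly independent.*

*Proof.* Let $\gamma_1,\dots,\gamma_r$ be distinct, let $K=P\cup\gamma_1\cup\dots\cup\gamma_r$, and take $z\in\gamma_1$. Choose $Q_0\in\mathcal O\setminus\{P\}$. By (F1), $z$ is interior to a small quadrilateral $R$ with $R\cap K=\{z\}$, bounded by stable and unstable arcs of $Q_0$. Its corners $w_1,\dots,w_4$ are transverse homoclinic points of $Q_0$.

Apply (3) and (4) with $Q_0$ in place of $P$, and put
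$$D=\sum_j(-1)^j\Big(A_{N_j}(w_j)-\frac{N_j}{|Q_0|}Q_0\Big).$$
The compact set $K$ misses the invariant manifolds of $Q_0$. For fixed large $N_j$, the rectangles and small curves in (4) therefore stay away from $K$. Hence $\operatorname{lk}(D,B)=\pm\#(B\cap R)$ for every periodic orbit $B$ close enough to $K$.

Taking $B=P$ and $B=A_N(\gamma_i)$, we get from (5) that $\ell_{\gamma_i}(D)$ is $\pm1$ for $i=1$ and $0$ otherwise. ∎

Let $\varphi$ be an equivalence of tables. By Lemma 2(b), the sequence $\varphi A_N(\gamma)$ is concentrated. If a subsequence converges to $\gamma'_1,\dots,\gamma'_r$, then (1) and (5) give
$$\ell_\gamma=\sum_{i=1}^r\ell'_{\gamma'_i}\circ\varphi.$$
The same argument for $\varphi^{-1}$ writes each term on the right as a nonempty sum of functions $\ell_\delta$. Lemma 3 forces $r=1$. Applied to $g$, it also shows that the limit does not depend on the subsequence. By the uniqueness in (F2), we have a bijection $\gamma\mapsto\gamma'$ between homoclinic orbits such that
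$$\ell_\gamma=\ell'_{\gamma'}\circ\varphi,\qquad\varphi A_N(\gamma)=A_N(\gamma')\quad\text{for large admissible }N.\tag{7}$$

### 4.2 Order along the invariant manifolds

Let $\gamma\ne\delta$ be homoclinic orbits and let $z\in\gamma$. Let $w_u$ and $w_s$ be the points of $\delta$ nearest to $z$ along $U[z]$ and $S[z]$ respectively. Define an integer $\kappa(\gamma,\delta)$, independent of $z$, by
$$w_s=f^{\kappa(\gamma,\delta)}w_u.$$

**Lemma 4.** *Fix $k$ such that $N+k$ is admissible for $\delta$ when $N$ is admissible for $\gamma$. For large $N$,*
$$\operatorname{lk}\big(A_{N+2p}(\gamma)-A_N(\gamma)-2P,\;A_{N+k}(\delta)\big)=\begin{cases}\varepsilon_N&\text{if }k-\kappa(\gamma,\delta)\in\{0,2p,4p,\dots\},\\0&\text{otherwise.}\end{cases}\tag{8}$$

*Proof.* Put $B=A_{N+k}(\delta)$. This orbit stays away from $z^-$. By (4), the left side of (8) is
$$\varepsilon_N\big[\#(B\cap\Pi_N)-\#(B\cap\Pi_{N+2p})\big].$$

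A point $x\in B\cap\Pi_N$ belongs to the only long passage of $B$, whose length is $n+O(1)$. Thus $x$ and $F^nx$ lie within a bounded time of the two ends of this passage. In the limit, $F^nx$ is near a point $w\in\delta$ with $w<_uz^-$, and $x=f^{k+d}(F^nx)$ is near $f^{k+d}w<_sz^+$. The inequalities are strict because $\delta\neq\gamma$. Conversely, each $w$ satisfying them gives one point of $B\cap\Pi_N$. For large $N$, therefore,
$$\#(B\cap\Pi_N)=\nu(k):=\#\{w\in\delta:\ w<_uz^-,\ f^kw<_sz^-\},$$
and likewise $\#(B\cap\Pi_{N+2p})=\nu(k-2p)$.

The points of $\delta$ on $U[z^-]$ are the $f^{-2pi}w_u$, $i\ge0$. Those on $S[z^-]$ are the $f^{2pj}w_s$, $j\ge0$. So $\nu(k)$ counts the solutions of $k-\kappa(\gamma,\delta)=2p(i+j)$, and (8) follows. ∎

The value $k=\kappa(\gamma,\delta)$ is allowed in Lemma 4, because $f^{\kappa+d}$ takes $w_u\in W^u(O)$ into $W^s(O)$ when $z=z^-$. Thus $\kappa$ is the smallest $k$ for which (8) is nonzero. By (1) and (7),
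$$\kappa(\gamma',\delta')=\kappa(\gamma,\delta),\qquad\varepsilon_N(\gamma')=\varepsilon_N(\gamma).\tag{9}$$
The integer $\kappa$ mixes the stable and unstable orders. It remains to separate them.

**Theorem 1.** *Let $\varphi$ be an equivalence of tables. After replacing $g$ by $g^*$ if necessary, there is a bijection $h:H\cup P\to H'\cup P'$ such that:*

* *$hf=gh$, $hP=P'$, and $h\gamma=\gamma'$ for every homoclinic orbit $\gamma$;*
* *$h$ matches the unstable curves of the two tangles, matches their stable curves, and preserves the order of the points along each curve.*

*The only other maps with these properties are the $g^kh$, $k\in\mathbb Z$.*

*Proof.* Fix a point $z_0$ of a homoclinic orbit $\gamma_0$. Every other homoclinic orbit $\gamma$ has one point $\gamma^u$ on the unstable arc between $f^{-2p}z_0$ and $z_0$. It also has one point $\gamma^s=f^{\kappa(\gamma_0,\gamma)}\gamma^u$ on the stable arc between $f^{2p}z_0$ and $z_0$. Define two linear orders on these orbits: $\gamma<_1\delta$ if $\gamma^u<_u\delta^u$, and $\gamma<_2\delta$ if $\gamma^s<_s\delta^s$. Computing $\kappa(\gamma,\delta)$ at $z=\gamma^u$ gives
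$$\kappa(\gamma,\delta)+\kappa(\gamma_0,\gamma)-\kappa(\gamma_0,\delta)=2p\,\big(\mathbf 1_{\gamma<_1\delta}+\mathbf 1_{\gamma<_2\delta}\big).\tag{10}$$

Choose $z_0'\in\gamma_0'$, define the two orders for $g$ in the same way, and pull them back by (7) to orders $<_1'$ and $<_2'$. By (9) and (10), $\gamma$ precedes $\delta$ in both unprimed orders if and only if it does so in both primed orders. We then call $\gamma$ and $\delta$ *comparable*.

Call $(\gamma,\delta)$ an *inversion* if $\gamma<_1\delta$ and $\delta<_2\gamma$. For the primed orders, either $(\gamma,\delta)$ or $(\delta,\gamma)$ is then an inversion. We say accordingly that it is *kept* or *reversed*. We show that all inversions have the same status, using the forcing rule of Gallai's theory of transitive orientations [18].

First, the two positions of an orbit can be prescribed independently. By (F1), homoclinic points accumulate from both sides on each homoclinic point, along both manifolds. Moreover, if an open unstable arc $I$ and an open stable arc $J$ each contain a homoclinic point, the inclination lemma shows that some $f^jI$ meets $J$. There are thus orbits lying just before (or just after) a given orbit in the first order, and just before (or just after) a given orbit in the second. The argument now has three steps.

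1. Suppose that two inversions share their first entry, or their second entry, and that the two remaining entries are comparable. Then they have the same status. Otherwise, the shared entry would lie between the other two in both primed orders, in opposite senses, and those two would not be comparable.
2. The comparability assumption can be dropped. Choose $\eta$ just before the earlier of the two remaining entries, in each of the two orders. It forms an inversion with the shared entry and is comparable with both remaining entries, so step 1 applies twice.
3. Let $(\gamma_1,\delta_1)$ and $(\gamma_2,\delta_2)$ be any inversions. Choose $\eta$ before $\gamma_1,\gamma_2$ in the first order and after them in the second. By step 2, the inversions $(\gamma_1,\delta_1)$, $(\eta,\delta_1)$, $(\eta,\delta_2)$ and $(\gamma_2,\delta_2)$ have the same status.

The primed orders are therefore either equal to the unprimed ones or exchanged. Passing to $g^*$ exchanges them, so we may assume that they are equal.

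Define $h(f^tz_0)=g^tz_0'$ and $h(f^t\gamma^u)=g^t\gamma'^u$. The branch containing $f^t\gamma^u$ is given by $t$ modulo $2p$, and its position on that branch is given by $t$ and then by $<_1$. Hence $h$ preserves $<_u$. By (9), $h(\gamma^s)=\gamma'^s$, so $h$ preserves $<_s$ for the same reason.

Two branches belong to the same curve exactly when $f^p$ exchanges them, and $h$ respects this. Extend $h$ to $P$ by sending the origin of $U[z]$ to that of $U[hz]$. The origin of $S[z]$ then goes to that of $S[hz]$, since $\gamma$ and $\gamma'$ have the same admissible periods. The only choice made was that of $z_0'$ in $\gamma_0'$, and the required properties force the rest. ∎

## 5. Do linking numbers determine the symbolic dynamics?

We keep the direction of time selected in Theorem 1. Without uniform hyperbolicity, $h$ need not be uniformly continuous. We extend it by means of discs bounded by stable and unstable arcs, like the $su$-quadrilaterals of [14].

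An arc of the tangle with endpoints in $H\cup P$ has a well-defined image under $h$. Two such arcs that meet have a common point in $H\cup P$. Thus $h$ preserves all incidences and takes simple polygons to simple polygons. By (3) and (7), every polygon $c$ satisfies
$$\omega_Q(c)=\omega_{\varphi Q}(hc),\qquad Q\in\mathcal O\setminus\{P\}.\tag{11}$$

A *cell* is a closed disc $R$ bounded by a simple polygon, disjoint from $P$ and from at least one homoclinic orbit. We write $R'$ for the closed disc bounded by $h(\partial R)$.

**Lemma 5.** *The disc $R'$ is a cell, and $\#(Q\cap R)=\#(\varphi Q\cap R')$ for all $Q\in\mathcal O$. A homoclinic point $z$ is interior to $R$ if and only if $hz$ is interior to $R'$. If $R_1\subset\operatorname{int}R_2$ are cells, then $R_1'\subset\operatorname{int}R_2'$.*

*Proof.* For $Q\ne P$, the counts agree by (11). If $R$ misses $P\cup\gamma$, it misses $A_N(\gamma)$ for large $N$. Then $R'$ misses $A_N(\gamma')$, so its interior misses $P'\cup\gamma'$. Its boundary misses this set too, and $R'$ is a cell.

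Let $z\in H\setminus\partial R$. Take short stable arcs through the two ends of $U[z]$, disjoint from $\partial R$. By (F1), they are joined by an unstable arc close to $U[z]$ and disjoint from the unstable sides of $R$. This gives a path from $P$ to $z$ that meets $\partial R$ only in finitely many transverse crossings. Its image crosses $\partial R'$ the same number of times. Both paths start outside the cells, and the second assertion follows by parity.

Finally, $\partial R_1'$ misses $\partial R_2'$ and has its vertices inside $R_2'$. This proves the last assertion. ∎

A point is *enclosed* if it is interior to cells of arbitrarily small diameter. Enclosed points form an invariant Borel subset of $\Lambda$. By (F1), it contains $H$ and every flip saddle of $\mathcal O\setminus\{P\}$. More generally, it contains every orbit of $\mathcal O\setminus\{P\}$ all of whose branches cross the tangle transversally. We refer to the non-enclosed orbits other than $P$ as *boundary orbits*.

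**Lemma 6.** *For an ergodic measure $\mu$ on $\Lambda$ with positive entropy, almost every point is enclosed.*

*Proof.* The map $f$ extends to a $C^\infty$ diffeomorphism of the sphere. By [14, Theorem 2(2)], $\mu$ is homoclinically related to $P$. That is, for almost every $x$, the manifolds $W^u(x)$ and $W^s(x)$ meet $W^s(P)$ and $W^u(P)$ transversally, respectively. By the inclination lemma for hyperbolic measures [14, Sec. 2], the local manifolds of almost every point are $C^1$ limits of arcs of the tangle.

Up to a null set, these points are covered by countably many small compact sets $K$ on which the local manifolds vary continuously, with uniform size and angle. The local stable leaves of $K$ are ordered along a transversal, so all but countably many are accumulated from both sides by other leaves of $K$. Each leaf has measure zero, since its iterates shrink and $\mu$ has no atoms. The same holds for unstable leaves.

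Almost every point of $K$ thus lies inside arbitrarily small quadrilaterals bounded by such leaves. Approximating their sides by arcs of the tangle gives cells. ∎

**Theorem 2.** *Let $\varphi$ be an equivalence of tables and let $h$ be as in Theorem 1.*

*(i) The restriction of $h$ to $H$ extends to a homeomorphism $h:X\to X'$ between invariant Borel subsets of $\Lambda$ and $\Lambda'$, with $hf=gh$. Every ergodic measure of positive entropy on $\Lambda$ or $\Lambda'$ is carried by $X$ or $X'$ respectively.*

*(ii) It extends further, injectively and with $hf=gh$, to $P$ and all enclosed orbits $Q\in\mathcal O$, and $hQ=\varphi Q$ for these orbits. If $Q$ and $\varphi Q$ are both enclosed, then $Q\subset X$.*

*Proof.* Let $Z$ be the closure of $\{(z,hz):z\in H\}$. It is compact, invariant under $f\times g$, and projects onto both $\Lambda$ and $\Lambda'$. Call $x$ and $y$ *partners* if $(x,y)\in Z$. For partners, Lemma 5 gives
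$$x\in\operatorname{int}R\Rightarrow y\in R',\qquad y\in\operatorname{int}R'\Rightarrow x\in R.\tag{12}$$

Let $x$ be enclosed, and choose cells $R_{j+1}\subset\operatorname{int}R_j$ shrinking to $x$. A partner $y$ of $x$ lies in $R_{j+1}'\subset\operatorname{int}R_j'$ for all $j$. By (12), $x$ is the only partner of $y$. The same statement holds with the two systems exchanged.

The pairs of partners that are both enclosed therefore form the graph of a bijection $h:X\to X'$, and its points have no other partners. Since $Z$ is compact, $h$ and $h^{-1}$ are continuous. The sets $X$ and $X'$ are Borel, being injective continuous images of a Borel set.

Let $\mu$ be ergodic on $\Lambda$ with positive entropy, and lift it to an ergodic measure $m$ on $Z$. By Lemma 6, the first coordinate is almost surely enclosed. The second projection is thus injective on a set of full measure, so the second marginal is isomorphic to $m$ and has positive entropy. By Lemma 6 for $g$, the second coordinate is also almost surely enclosed. Hence $\mu(X)=1$, and (i) follows by symmetry.

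Now let $x$ belong to an enclosed orbit $Q$, and take the cells $R_j$ so small that $Q\cap R_j=\{x\}$. By Lemma 5, all the $R_j'$ contain the same single point $y$ of $\varphi Q$, in their interiors. This point has a partner, which must be $x$ by (12). So $x$ has exactly one partner in $\varphi Q$, and we call it $hx$. This extension is equivariant and agrees with $h$ on $X$. It is injective, because a partner of an enclosed point has no other partner and lies outside $P'$. ∎

**Corollary.** *Let $\Gamma'$ be a finite Borel partition of $\Lambda'$, and let $\Gamma=h^{-1}\Gamma'$. Every enclosed orbit $Q\in\mathcal O$ receives from $\Gamma$ the name that $\varphi Q$ receives from $\Gamma'$. For every ergodic $\mu$ on $\Lambda$ with positive entropy, $\Gamma$ is generating for $\mu$ if and only if $\Gamma'$ is generating for $h_*\mu$. Word probabilities and metric entropies coincide, and $\Lambda$ and $\Lambda'$ have the same topological entropy.*

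This is immediate from Theorem 2 and, for the last assertion, the variational principle. Abstract Borel conjugacies modulo zero-entropy measures are already known for classes of equal entropy and period [14]. They carry no information on periodic orbits or their names, whereas $h$ is continuous on $X$ and is dictated by $\varphi$ up to a shift.

Boundary orbits do have to be excluded. In the three-branch S-shaped horseshoe, the two outer fixed points have linking number zero with every other orbit. Exchanging them alone is an equivalence of tables, for which $h$ can be taken to be the identity on $H$.

## 6. Comparison with finer knot invariants

Linking numbers are weak invariants of a finite link. Taken over a whole homoclinic class, however, they determine the stronger ones. We assume here that the tangle is connected by its arcs, which is automatic when $P$ is a fixed point.

**Theorem 3.** *In the setting of Theorem 2, suppose that the tangle is connected. For enclosed orbits $Q_1,\dots,Q_j\in\mathcal O$, the closed braids of $(Q_1,\dots,Q_j)$ and $(\varphi Q_1,\dots,\varphi Q_j)$ are isotopic in the solid torus, component by component.*

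*Proof.* We first show that $h$ preserves the cyclic order of the four half-arcs at each point of $H\cup P$. At a point of $P$, this follows from (9). Indeed, for $z\in\gamma$, the sign $\varepsilon_N(\gamma)$ is the orientation of the pair formed by the unstable branch of $z$ and the stable branch of $f^Nz$.

At $z\in H$, use (F1) to choose a small cell $R$ with a corner at $z$, occupying one quadrant there. It has homoclinic points in its interior, and hence points of orbits of $\mathcal O$. By (11), $h$ preserves the orientation of $\partial R$. The two other half-arcs at $z$ start outside $R$, and by Lemma 5 their images start outside $R'$. So $R'$ also occupies one quadrant at $hz$, and the cyclic order is preserved.

Let $G$ be a finite connected graph made of arcs of the tangle, with vertices in $H\cup P$. An isomorphism of connected plane graphs that preserves cyclic orders extends to an orientation-preserving homeomorphism of the sphere [19]. Thus $h$ induces such a homeomorphism $\Psi$, taking $G$ to $hG$. If $z\in H$ lies in a face $\Phi$ of $G$, then $hz\in\Psi\Phi$. To see this, apply the same construction to a larger connected graph containing $z$; the new homeomorphism acts on the faces of $G$ as $\Psi$ does.

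Put $E=Q_1\cup\dots\cup Q_j$. Adding an orbit if necessary, we assume $j\ge2$. Surround the points of $E$ by disjoint cells. Let $G_0$ be a connected graph containing their boundaries, and take a connected $G\supset G_0\cup fG_0$. For $x\in E$, the pair $(x,hx)$ belongs to $Z$, and neither point lies on a tangle. Hence $hx$ lies in the image of the face containing $x$, and we can adjust $\Psi$ inside the faces so that $\Psi=h$ on $E$.

For every cycle $c$ of $G$, winding numbers satisfy
$$\operatorname{wind}(\Psi c,\Psi x)-\operatorname{wind}(\Psi c,\Psi\infty)=\operatorname{wind}(c,x).$$
Summing over $x\in Q_1$ and using (11) gives $\operatorname{wind}(\Psi c,\Psi\infty)=0$. So $\Psi\infty$ lies in the unbounded face, and we may also arrange that $\Psi\infty=\infty$.

The homeomorphism $\Psi^{-1}g^{-1}\Psi f$ preserves orientation and fixes $E\cup\{\infty\}$ pointwise. It also fixes each vertex of $G_0$ and preserves each edge. Every face of $G_0$ is a disc containing at most one point of $E\cup\{\infty\}$. By the Alexander trick, this homeomorphism is isotopic to the identity relative to that set.

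The two braids are therefore conjugate up to a power of the full twist. This power is zero, because each full twist changes $\operatorname{lk}(Q_1,Q_2)$ by $|Q_1||Q_2|$. ∎

## 7. Uniqueness of template encodings

We now return to the observation of [2] that different runs of the algorithm give shifted copies of one encoding. The *border* of a finite partition of $\Lambda$ is the set of points that are not interior, relative to $\Lambda$, to one of its regions. We call a partition *consistent* with a template if:

* its border misses the countable set $H\cup P$;
* it gives distinct primitive cyclic words to the orbits of $\mathcal O$;
* the template orbits bearing these names have the same pairwise linking numbers as the orbits of $\mathcal O$.

Names can depend on the partition, as Hansen observed for the Hénon map [20]. We therefore compare encodings that use the same words. Agreement on one family of orbits plays the part of the initial partition.

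**Theorem 4.** *Let $P$ be a reference saddle, and let $\Gamma$ and $\tilde\Gamma$ be consistent with the same template. Suppose that they produce the same set of names on $\mathcal O$. Suppose also that, for one homoclinic orbit $\gamma_0$, they give the same name to $A_N(\gamma_0)$ for infinitely many $N$. Then there is an integer $k$ such that the itineraries $\Sigma$ and $\tilde\Sigma$ of the two partitions satisfy*
$$\tilde\Sigma(x)=\sigma^k\Sigma(x)\tag{13}$$
*for every $x\in\Lambda$ whose orbit avoids both borders, where $\sigma$ is the shift.*

*Proof.* Define $\varphi Q$ to be the orbit whose $\Gamma$-name is the $\tilde\Gamma$-name of $Q$. In each encoding, the name of $A_N(\gamma_0)$ repeats that of $P$, apart from boundedly many symbols. Hence $\varphi P=P$. So $\varphi$ is an equivalence of the table with itself, and $\gamma_0'=\gamma_0$.

Let $w(\gamma)$ and $\tilde w(\gamma)$ be the two itineraries of a homoclinic orbit, taken up to shift. For large $N$, the name of $A_N(\gamma)$ is obtained by closing up a central block of this itinerary. The itinerary is not periodic, since that name is primitive. It thus has a finite nonempty cluster of *defects*, which are positions $t$ where the symbols at $t$ and $t+p$ differ. Distinctness of names shows that $w$ is injective, and (7) gives $\tilde w(\gamma)=w(\gamma')$.

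For $\gamma\ne\delta$ and $m\gg n\gg1$, let $B$ be the orbit that follows $\gamma$, makes $n$ turns near $P$, follows $\delta$, and makes $m$ turns near $P$. We choose the parity of $m$ so that $B$ is a flip saddle, and hence enclosed. Each of its names has two clusters of defects, separated by a short gap and a long gap.

Suppose that Theorem 1 requires time reversal. Composing with the reflection, we then have $hf=f^{-1}h$. By Lemmas 2 and 3, $\varphi B=hB$ converges to the list $\gamma',\delta'$. Homoclinic points have unique partners, so $h$ sends a point of $B$ near $z\in H$ to a point near $hz$. It follows that $\varphi B$ follows $\delta'$ before its short gap and $\gamma'$ after it. The $\Gamma$-name of $\varphi B$ is the $\tilde\Gamma$-name of $B$, so $w(\delta')=\tilde w(\gamma)=w(\gamma')$. This contradicts the injectivity of $w$.

Time is therefore not reversed. Since $\gamma_0'=\gamma_0$, we can normalize $h$ so that it fixes $\gamma_0$ pointwise. For $z_1,z_2\in\gamma_0$, it permutes the finite set $U[z_1]\cap S[z_2]$ while preserving its order. These sets cover $H$, so $h$ is the identity on $H$. Consequently $\gamma'=\gamma$ for all $\gamma$, the set $Z$ is the diagonal, and $\varphi B=B$.

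For each $\gamma$, there is now a unique $k(\gamma)$ with $\tilde\Sigma=\sigma^{k(\gamma)}\Sigma$ on $\gamma$. The two itineraries of $B$ differ by a cyclic permutation. It must align both the clusters preceding the short gap and those following it. Hence $k(\gamma)\equiv k(\delta)$ modulo $|B|$, and since $|B|$ is arbitrarily large, $k(\gamma)=k(\delta)$.

This proves (13) on the dense set $H$. Both itineraries are continuous at every point whose orbit avoids the borders, and the theorem follows. ∎

The comparison of $k(\gamma)$ with $k(\delta)$ is in the spirit of the theorem of Boyle and Krieger [21] that an automorphism of an irreducible shift of finite type fixing every periodic orbit is a power of the shift. Here only one family is assumed to be fixed, and the linking numbers force the rest.

## 8. Conclusion

For a homoclinic class with a reference saddle, periods and linking numbers determine the tangle and the dynamics seen by every ergodic measure of positive entropy, up to time reversal. In the language of template analysis, suppose that two such attractors have their orbits named by the same words on the same template, with their reference saddles matched. They are then conjugate in the sense of Theorem 2, however complicated their grammar is. Theorems 1–3 apply equally when no finite template is available.

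The results have definite limits. They use the complete table, and give no error bound for a table truncated at a finite period. They do not establish the convergence of the particular algorithm of [1], and the transported partitions need not have smooth borders. We have also not verified the transversality hypothesis at the parameter values used in [2]. Finite-period estimates are the natural next question. Equations (6) and (8) offer a starting point, since each involves only a few linking numbers.
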